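\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\title{A short proof that graphs with girth 9 and no longer odd holes are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write ${\cal G}_l$ for the class of graphs of girth $2l+1$ in which every odd hole has length $2l+1$. Wang and Wu settled the last open case of a conjecture of Wu, Xu and Xu by showing that the members of ${\cal G}_4$ are $3$-colorable. We give a short, self-contained proof of their theorem. In a minimal counterexample, three Kempe chains around a suitably chosen vertex form a hole of length $21$. The same argument works for ${\cal G}_l$ whenever $l\geq 4$ is even.
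\end{abstract}

\section{Introduction}

Throughout, a graph is finite and has no loops or multiple edges. For vertices $x,y$ of a graph $G$, we write $d(x,y)$ for their distance in $G$, and $d_C(x,y)$ for their distance on a cycle $C$ containing both. The set $N[x]$ consists of $x$ and its neighbours. A nonempty set $D\subseteq V(G)$ is \textit{connected} if it induces a connected subgraph, and $N(D)$ consists of the vertices outside $D$ that have a neighbour in $D$. For a path $P$, we write $|P|$ for its number of edges and $P^*$ for its interior. The least number of colors in a proper coloring of $G$ is denoted by $\chi(G)$, and $G$ is \textit{$k$-colorable} when $\chi(G)\leq k$.

Induced cycles on four or more vertices are called \textit{holes}, and a hole is \textit{odd} when its length is. Scott and Seymour \cite{sso} showed that the chromatic number of a graph without odd holes is bounded by a function of its clique number. Chudnovsky, Scott, Seymour and Spirkl \cite{csss} extended this to graphs whose odd holes have bounded length. These bounds are large, and much better ones hold when short cycles are also excluded.

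The length of a shortest cycle of a graph is its \textit{girth}. For an integer $l\geq 2$, the class ${\cal G}_l$ consists of the graphs of girth $2l+1$ all of whose odd holes have length $2l+1$. Plummer and Zha \cite{pz} conjectured that three colors suffice for the $3$-connected, internally $4$-connected members of ${\cal G}_2$. The bound $\chi\leq 4$ was obtained for ${\cal G}_2$ by Xu, Yu and Zha \cite{xyz}, and for every ${\cal G}_l$ by Wu, Xu and Xu \cite{wxx}, who expected that one color could be saved.

\begin{conjecture}\label{conj} {\em \cite{wxx}}
If $l\geq 2$ and $G\in{\cal G}_l$, then $\chi(G)\leq 3$.
\end{conjecture}

The conjecture was proved for $l=2$ by Chudnovsky and Seymour \cite{cs}, for $l=3$ by Wu, Xu and Xu \cite{wxx2}, and for $l\geq 5$ by Chen \cite{chen}, who built on work of Chen and Zhou \cite{cz}. The remaining case is due to Wang and Wu.

\begin{theorem}\label{main} {\em \cite{ww}}
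If $G\in{\cal G}_4$, then $\chi(G)\leq 3$.
\end{theorem}

The proof in \cite{ww}, which is the only earlier one that we know, relies on a series of lemmas from \cite{chen,cz,cs}. It excludes two kinds of $K_4$-subdivision from a minimal counterexample, and then finds a cutset by a case analysis of the jumps over an odd hole.

Our proof of Theorem~\ref{main} needs none of these steps. We first find a vertex $v$ such that no two odd holes meet in $v$ alone. If a $3$-coloring of $G-v$ exists but $G$ is not $3$-colorable, then each pair of colors gives an odd hole through $v$. By the choice of $v$, these three holes pairwise share an edge, and deleting $v$ from their union leaves a long odd hole. We write the argument for all even $l\geq 4$, as this takes no extra work. It does not cover $l=2$ or odd $l$.

Two familiar ideas are used. The vertex $v$ is found by enlarging a connected set for as long as something remains far from it. This device appears in work on non-separating cycles \cite{tt} and on simplicial and avoidable paths \cite{crs,bdht}. The second idea is that of Kempe chains. Chudnovsky and Seymour \cite{cs} already joined two such chains into a long odd hole, in order to rule out cutsets that are three-vertex paths. No result of these papers is needed below.

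\section{Preliminary}

The two lemmas of this section use only the girth. The first lists routine properties of shortest cycles.

\begin{lemma}\label{girth}
Let $l\geq 2$ be an integer and $G$ be a graph of girth $2l+1$. Let $C$ and $C'$ be cycles of length $2l+1$ in $G$ with a common vertex $z$.
\begin{enumerate}[(1)]
\item A vertex outside $C$ has at most one neighbour in $C$.
\item If $u\in V(C)\cap V(C')$, then the shortest $(z,u)$-path of $C$ is contained in $C'$.
\item If $u\in V(C)\setminus V(C')$ is adjacent to $u'\in V(C')\setminus V(C)$, then $d_C(z,u)=d_{C'}(z,u')=l$. Moreover, there is at most one such edge $uu'$.
\end{enumerate}
\end{lemma}

\pf All distances on $C$ and on $C'$ are at most $l$. A vertex violating (1) would therefore lie on a cycle of length at most $l+2<2l+1$. In (2), the shortest $(z,u)$-paths of $C$ and of $C'$ coincide, since otherwise their union contains a cycle of length at most $2l$.

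In (3), the union of the edge $uu'$, the shortest $(z,u)$-path of $C$ and the shortest $(z,u')$-path of $C'$ contains a cycle. Hence $d_C(z,u)+d_{C'}(z,u')+1\geq 2l+1$, and both distances equal $l$. On each of $C$ and $C'$, the two vertices at distance $l$ from $z$ are adjacent. So a second such edge would create a cycle of length $3$ or $4$. \qed

\begin{lemma}\label{far}
Let $G$ be a connected graph with minimum degree at least $2$ and girth at least $7$. Then $G$ has a vertex $v$ and a connected set $D$ such that every vertex of $D$ is at distance at least $3$ from $v$, and every vertex at distance $2$ from $v$ has a neighbour in $D$.
\end{lemma}

\pf Call a vertex \textit{far} from a set $D$ if it is at distance at least $3$ from every vertex of $D$, that is, if it lies outside $D\cup N(D)$ and has no neighbour in $N(D)$. A shortest cycle of $G$ contains two vertices at distance $3$ in $G$, so some one-vertex set has a vertex far from it. Let $D$ be a maximal connected set that has a vertex far from it, and let $v$ be such a vertex. Put $X=N(D)$. Since $G$ is connected, $X\neq\emptyset$. For $x\in X$, the set $D\cup\{x\}$ is connected, so no vertex is far from it. Therefore
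\begin{equation}\label{two}\tag{2.1}
\mbox{$d(u,x)=2$ whenever $u$ is far from $D$ and $x\in X$.}
\end{equation}
Also, since $G$ has no cycle of length $3$ or $5$,
\begin{equation}\label{stable}\tag{2.2}
\mbox{two vertices at distance $2$ from the same vertex are nonadjacent.}
\end{equation}

Suppose that some vertex $b\notin X$ is at distance $2$ from $v$. Then $b\notin D$. By (\ref{two}), every vertex of $X$ is also at distance $2$ from $v$, so $b$ has no neighbour in $X$ by (\ref{stable}). Thus $b$ is far from $D$.

Let $a$ be a common neighbour of $b$ and $v$, and let $a'\neq a$ be another neighbour of $v$. As $X\neq\emptyset$, (\ref{two}) and (\ref{stable}) show that the adjacent vertices $v$ and $a'$ cannot both be far from $D$. Since $v$ is far from $D$, we have $a'\notin D\cup X$, and so $a'$ has a neighbour $x\in X$. Now $bava'x$ is a path of length $4$, while $d(b,x)=2$ by (\ref{two}). This gives a cycle of length at most $6$, a contradiction. \qed

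\section{Proof of Theorem~\ref{main}}

We begin by showing that the vertex supplied by Lemma~\ref{far} is never the only common vertex of two odd holes.

\begin{lemma}\label{meet}
Let $l\geq 3$ be an integer and $G\in{\cal G}_l$ be a connected graph with minimum degree at least $2$. Then $G$ has a vertex $v$ such that any two odd holes containing $v$ have a second common vertex.
\end{lemma}

\pf Take $v$ and $D$ as in Lemma~\ref{far}, and suppose that $C,C'$ are odd holes with $V(C)\cap V(C')=\{v\}$. Both have length $2l+1$. Put $A=V(C)\setminus N[v]$ and $A'=V(C')\setminus N[v]$. Each of these sets contains a vertex at distance $2$ from $v$, so there is a path $R$ from $A$ to $A'$ with $R^*\subseteq D$. Choose $R$ as short as possible, allowing $R^*=\emptyset$, and let $w\in A$ and $w'\in A'$ be its ends.

We check that $C\cup C'\cup R$ is an induced subgraph of $G$. No vertex of $D$ belongs to $N[v]$ or has a neighbour in $N[v]$. So the minimality of $R$ implies that $R$ is induced, that $R^*$ is disjoint from $C\cup C'$, and that a vertex of $R^*$ with a neighbour in $C$ must be next to $w$ on $R$. By Lemma~\ref{girth}~(1), $w$ is the only neighbour of this vertex in $C$. The same holds for $C'$ and $w'$. Finally, by Lemma~\ref{girth}~(3), there is at most one edge between $C-v$ and $C'-v$. If it exists, then it joins $A$ to $A'$, and so $R$ is this edge.

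Let $Q_1,Q_2$ be the two $(v,w)$-paths of $C$, and $Q'_1,Q'_2$ the two $(v,w')$-paths of $C'$. Since neither $w$ nor $w'$ is adjacent to $v$, both
$$H_1=Q_1\cup R\cup Q'_1 \quad\mbox{and}\quad H_2=Q_2\cup R\cup Q'_2$$
are holes. As $|Q'_1|$ and $|Q'_2|$ have different parities, we may choose the indices so that $H_1$ is odd. The lengths of $H_1$ and $H_2$ add up to $2(2l+1)+2|R|$. Hence $H_2$ is odd too, and one of the two is longer than $2l+1$, a contradiction. \qed

\medskip

Theorem~\ref{main} is the case $l=4$ of the next statement.

\begin{theorem}\label{even}
If $l\geq 4$ is even and $G\in{\cal G}_l$, then $\chi(G)\leq 3$.
\end{theorem}

\pf Let $G$ be a counterexample with as few vertices as possible. A shortest odd cycle of a graph is induced, so every non-bipartite induced subgraph of $G$ contains a hole of length $2l+1$ and belongs to ${\cal G}_l$. Hence every proper induced subgraph of $G$ is $3$-colorable. In particular, $G$ is connected and has minimum degree at least $3$. Take $v$ as in Lemma~\ref{meet}, and fix a proper coloring of $G-v$ with colors $1,2,3$.

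For $i\in\{1,2,3\}$, let $S_i$ be the set of vertices of color $i$. Since $G$ is not $3$-colorable, $G-S_i$ is not bipartite, so it contains a hole $C_i$ of length $2l+1$. This hole passes through $v$, because $G-S_i-v$ is bipartite. Thus $P_i=C_i-v$ is a path on $2l$ vertices along which the two colors other than $i$ alternate. In particular, the ends of $P_i$ have different colors.

\medskip

\noindent \textbf{Claim 3.2.1} If $\{i,j,k\}=\{1,2,3\}$, then $P_i$ and $P_j$ have exactly one common vertex $a_k$. It has color $k$ and is an end of both paths.

\pf By the choice of $v$, the two paths have a common vertex. All their common vertices have color $k$, so no two of them are adjacent. Let $u$ be any one of them. By Lemma~\ref{girth}~(2), the shortest $(v,u)$-path of $C_i$ lies in $C_j$, and so it is a single edge. Hence $u$ is an end of both $P_i$ and $P_j$. Only one end of $P_i$ has color $k$, so $u$ is unique. \qed

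\medskip

The vertices $a_1,a_2,a_3$ have different colors, and so are distinct. By Claim 3.2.1, $H=P_1\cup P_2\cup P_3$ is a cycle of length $3(2l-1)$.

\medskip

\noindent \textbf{Claim 3.2.2} $H$ has no chord.

\pf Suppose that $uu'$ is a chord of $H$. The paths $P_1,P_2,P_3$ are induced, so none of them contains both $u$ and $u'$. Thus $u\in V(C_i)\setminus V(C_j)$ and $u'\in V(C_j)\setminus V(C_i)$ for some $i\neq j$. Let $k$ be the third color, and write $P_i=p_0p_1\cdots p_{2l-1}$ with $p_0=a_k$. We apply Lemma~\ref{girth}~(3) to $C_i$ and $C_j$ twice. With $z=v$ it gives $u\in\{p_{l-1},p_l\}$, and with $z=a_k$ it gives $u\in\{p_l,p_{l+1}\}$. So $u=p_l$. Since $l$ is even, $u$ has the same color as $p_0$, namely $k$. By symmetry $u'$ also has color $k$, which is impossible as $u$ and $u'$ are adjacent. \qed

\medskip

Therefore $H$ is an odd hole of length $6l-3>2l+1$, contrary to $G\in{\cal G}_l$. This proves Theorem~\ref{even}, and with it Theorem~\ref{main}. \qed

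\begin{thebibliography}{99}

\bibitem{bdht} M. Bonamy, O. Defrain, M. Hatzel and J. Thiebaut, Avoidable paths in graphs, Electron. J. Combin. \textbf{27}(4) (2020) P4.46.

\bibitem{chen} R. Chen, Graphs with girth $2\ell+1$ and without longer odd holes are 3-colorable, J. Graph Theory \textbf{108} (2025) 661--671.

\bibitem{cz} R. Chen and Y. Zhou, Graphs with girth $2\ell+1$ and without longer odd holes that contain an odd $K_4$-subdivision, Electron. J. Combin. \textbf{31}(1) (2024) P1.45.

\bibitem{csss} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes, J. Combin. Theory Ser. B \textbf{140} (2020) 84--97.

\bibitem{cs} M. Chudnovsky and P. Seymour, Proof of a conjecture of Plummer and Zha, J. Graph Theory \textbf{103} (2023) 437--450.

\bibitem{crs} V. Chv\'atal, I. Rusu and R. Sritharan, Dirac-type characterizations of graphs without long chordless cycles, Discrete Math. \textbf{256} (2002) 445--448.

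\bibitem{pz} M. Plummer and X. Zha, On a conjecture concerning the Petersen graph: Part II, Electron. J. Combin. \textbf{21}(1) (2014) P1.34.

\bibitem{sso} A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. I. Odd holes, J. Combin. Theory Ser. B \textbf{121} (2016) 68--84.

\bibitem{tt} C. Thomassen and B. Toft, Non-separating induced cycles in graphs, J. Combin. Theory Ser. B \textbf{31} (1981) 199--224.

\bibitem{ww} Y. Wang and R. Wu, Graphs with girth 9 and without longer odd holes are 3-colourable, J. Graph Theory \textbf{106} (2024) 871--886; arXiv:2307.01460.

\bibitem{wxx} D. Wu, B. Xu and Y. Xu, On coloring of graphs of girth $2l+1$ without longer odd holes (in Chinese), Sci. Sin. Math. \textbf{53} (2023) 103--120; arXiv:2204.06284.

\bibitem{wxx2} D. Wu, B. Xu and Y. Xu, The chromatic number of heptagraphs, arXiv:2206.01400.

\bibitem{xyz} B. Xu, G. Yu and X. Zha, A note on chromatic number and induced odd cycles, Electron. J. Combin. \textbf{24}(4) (2017) P4.32.

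\end{thebibliography}

\end{document}
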